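\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}

\begin{document}

\title{Resolution of unity for Hopf algebraic\\ coherent states, without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{S}koda's resolution of unity for the coherent states of a Hopf
$*$-algebra is proved by a short matrix calculation. The global
integrand is written down at the start, so that neither associated
bundles nor the globalization lemma are needed. The calculation uses
no antipode, positivity or orthogonality relations. For $SU_q(2)$ the
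normalizing constant follows without any $q$-integral.

\medskip\noindent{\bf AMS classification:} 16T05, 20G42, 81R30
\end{abstract}

For a compact group acting irreducibly and unitarily on $V$, the
projectors onto the coherent states of {\sc Perelomov}~(\cite{Per})
average to a multiple of the identity. When the group is replaced by
a Hopf $*$-algebra $\G$, the states become a $V$-valued function on a
noncommutative space. For compact quantum groups
{\sc Jur\v{c}o} and {\sc \v{S}\v{t}ov\'{\i}\v{c}ek}~(\cite{JS})
introduced such a function as an element of $V\otimes\G$, and studied
it on one cell of the homogeneous space.

{\sc \v{S}koda}~(\cite{Sk}) then defined coherent vectors $C_\lambda$
in all charts of a locally trivial quantum principal bundle. His main
result, Theorem~5 there, says that the local expressions
$|C_\lambda\rangle\,d\mu_\lambda(\chi)\,\langle C_\lambda|$ come from a
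unique global one, whose Haar integral is a scalar operator. The proof
goes from the charts to the whole space. It invokes the globalization
lemma, the identification of sections of a quantum line bundle with a
cotensor product (Lemma~1 and Theorems~1, 2 there), and a separate
intertwining theorem followed by Schur's lemma (Theorem~4 there). We
know of no other proof in this generality. For $SU_q(2)$ the resolution
of unity has also been verified by explicit $q$-integration,
in~\cite{Sk} and by {\sc Aizawa} and {\sc Chakrabarti}~(\cite{AC}).

Here we go in the opposite direction. Let $u$ be the matrix of the
coaction and $f=uv$ the coaction on the chosen vector $v$, written as a
column. The global integrand is simply $ff^*$. Its integral $A$
satisfies $A=uAu^*$, and therefore each eigenspace of $A$ is a
subcomodule. This is the whole proof; it is written out in
Section~\ref{sec:res} and quotes no other result on bundles or
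corepresentations. Sections~\ref{sec:pre} and~\ref{sec:cs} supply the
definitions, and the last two sections are complements.

The simplification lies in what is removed, and we do not claim a new
averaging principle. The identity $A=uAu^*$ is {\sc Schur}'s averaging,
in the form familiar from the work of {\sc Woronowicz}~(\cite{Wor});
the closest versions are Lemma~6.3 of~\cite{MVD} and Lemma~3.3
of~\cite{DK}. The eigenspace step is the usual argument for Schur's
lemma. That $C_\lambda\gamma_\lambda(\chi)$ is independent of the chart
is already used in~\cite{Sk}; our point is that this makes the descent
theory unnecessary.

\medskip
{\bf Notation.} Everything is over $\C$. The coproduct is $\Delta$, the
counit is $\epsilon$, and a right coaction is
$\rho(\xi)=\sum\xi_{(0)}\otimes\xi_{(1)}$. In a Hopf $*$-algebra,
$\Delta$ is a $*$-homomorphism. Inner products are antilinear in the
first argument. For a matrix $m$ over $\G$ we put $(m^*)_{ij}=m_{ji}^*$.
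Linear maps are applied to matrices entrywise, and complex matrices are
viewed as matrices over $\G$.

\section{Prerequisites on covers and comodules}\label{sec:pre}

Let $\iota_\lambda:\G\to\G_\lambda$, $\lambda\in\Lambda$, be finitely
many Ore localizations. The consecutive localization
$\G_{\lambda\mu}=\G_\mu\otimes_\G\G_\lambda$ receives $\G_\lambda$ by
$a\mapsto1\otimes a$ and $\G_\mu$ by $b\mapsto b\otimes1$. For
$g\in\G$, the definition of the tensor product gives
\begin{equation}\label{eq:overlap}
1\otimes\iota_\lambda(g)=\iota_\mu(g)\otimes1
\quad\mbox{in }\G_{\lambda\mu}.
\end{equation}
The family is a {\bf cover} if $\G$ is the equalizer of the resulting
two maps
$\prod_\lambda\G_\lambda\rightrightarrows\prod_{\lambda,\mu}\G_{\lambda\mu}$.
Of this condition we use only that $\G\to\prod_\lambda\G_\lambda$ is
injective.

A simple right $\G$-comodule $V$ is finite-dimensional. Indeed, take
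$\xi\neq0$ and write $\rho(\xi)=\sum\xi_i\otimes g_i$ with the $g_i$
linearly independent. By coassociativity the finitely many $\xi_i$ span
a subcomodule, and it contains $\xi$.

\begin{defn}
A comodule $V$ with an inner product is {\bf unitary} if
\begin{equation}\label{eq:unitary}
\sum\langle\xi_{(0)}|\eta_{(0)}\rangle\,\xi_{(1)}^*\eta_{(1)}
=\langle\xi|\eta\rangle1,\qquad\xi,\eta\in V.
\end{equation}
\end{defn}

Both orders of the factors $\xi_{(1)}^*$, $\eta_{(1)}$ occur
in~\cite{Sk}: this one in its example and the opposite one in its
Definition~6. We prove the theorem for each of them.

For $V$ simple and unitary, fix an orthonormal basis $e_1,\dots,e_N$
and write $\rho(e_j)=\sum_ie_i\otimes u_{ij}$. Elements of $V$ and of
$V\otimes\G$ become columns, $V\otimes\G\otimes V^*$ becomes $M_N(\G)$,
and the definitions read
\begin{equation}\label{eq:u}
\rho(\xi)=u\xi,\qquad
\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj},\qquad u^*u=1.
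\end{equation}

\section{Quantum coherent states in charts}\label{sec:cs}

As in Section~5 of~\cite{Sk}, let $\G$ be a Hopf $*$-algebra equipped
with:
\begin{itemize}
\item (D1) a surjection of Hopf algebras $\pi:\G\to\B$, giving the
coaction $\delta=(\id\otimes\pi)\Delta$ of $\B$ on $\G$;
\item (D2) a group-like element $\chi\in\B$;
\item (D3) a simple unitary right $\G$-comodule $V$;
\item (D4) a unit vector $v\in V$ with
$(\id\otimes\pi)\rho(v)=v\otimes\chi$;
\item (D5) a cover $\{\G_\lambda\}$ such that $\delta$ extends to each
$\G_\lambda$ as a comodule algebra structure, together with
$\B$-comodule algebra maps $\gamma_\lambda:\B\to\G_\lambda$.
\end{itemize}
In~\cite{Sk}, $V$ is moreover induced from $\chi$, which we do not need.
Simplicity is not listed among the data there, but it is a hypothesis of
Theorem~4, on which the proof of Theorem~5 depends. It cannot be dropped
(Section~\ref{sec:hyp}). We put
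\[
f:=\rho(v)=uv.
\]

\begin{defn}[\cite{Sk}]
A {\bf local family of coherent vectors} is a column $C_\lambda$ of
$\B$-coinvariant elements of $\G_\lambda$ such that
\begin{equation}\label{eq:C}
C_\lambda\,\gamma_\lambda(\chi)=\iota_\lambda(f).
\end{equation}
\end{defn}

The next fact is not used in the proof of the theorem. It shows that the
existence of coherent states, left as an assumption in~\cite{Sk}, is
automatic. For one cell of a quantum group, compare Proposition~5.4 in
the arXiv version of~\cite{JS}.

\begin{prop}
In every chart there is exactly one local family of coherent vectors.
\end{prop}

\begin{proof}
Equation~\eqref{eq:C} is equivalent to
$C_\lambda=\iota_\lambda(f)\gamma_\lambda(\chi^{-1})$. By (D4),
$\pi(f_k)=v_k\chi$, so
$\delta f_i=\sum_ku_{ik}\otimes\pi(f_k)=f_i\otimes\chi$. The coaction
sends $\gamma_\lambda(\chi^{-1})$ to
$\gamma_\lambda(\chi^{-1})\otimes\chi^{-1}$. Hence the product is
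coinvariant.
\end{proof}

\section{Resolution of unity}\label{sec:res}

\begin{defn}
A {\bf left Haar integral} is a linear functional $\int$ on $\G$ with
$(\id\otimes\int)\Delta g=(\int g)1$ for all $g\in\G$.
\end{defn}

The local measure of~\cite{Sk} is
$d\mu_\lambda(\chi)=\gamma_\lambda(\chi)\gamma_\lambda(\chi)^*$, and the
local integrand is
\begin{equation}\label{eq:P}
P_\lambda=|C_\lambda\rangle\,d\mu_\lambda(\chi)\,\langle C_\lambda|
:=\bigl(C_\lambda\gamma_\lambda(\chi)\bigr)
\bigl(C_\lambda\gamma_\lambda(\chi)\bigr)^*\in M_N(\G_\lambda).
\end{equation}
The grouping is the one prescribed in the remark after Theorem~5
of~\cite{Sk}. The involution need not extend to $\G_\lambda$, so the
adjoint of the column~\eqref{eq:C} is taken in $\G$ and then localized:
$\iota_\lambda(f)^*$ means $\iota_\lambda(f^*)$.

\begin{theorem}[\v{S}koda]\label{thm:main}
Assume {\rm(D1--5)}.

{\rm(a)} The $P_\lambda$ agree in all consecutive localizations, and
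they are the images of a unique element
$P=|C\rangle\,d\mu(\chi)\,\langle C|$ of $V\otimes\G\otimes V^*$.

{\rm(b)} For every left Haar integral there is $\alpha\in\C$ with
$\int P=\alpha\,\id_V$.
\end{theorem}

\begin{proof}
(a) Put $P=ff^*$. By~\eqref{eq:C} and~\eqref{eq:P},
$P_\lambda=\iota_\lambda(P)$ for every $\lambda$. These images agree
by~\eqref{eq:overlap}, and they determine $P$ because
$\G\to\prod_\lambda\G_\lambda$ is injective.

(b) Put $A=\int ff^*\in M_N(\C)$. Since
$\Delta f_i=\sum_ku_{ik}\otimes f_k$, left invariance gives
\[
A_{ij}1=\Bigl(\id\otimes\int\Bigr)\Delta(f_if_j^*)
=\sum_{k,l}u_{ik}A_{kl}u_{jl}^*,
\qquad\mbox{that is,}\qquad A=uAu^*.
\]
Let $\alpha$ be an eigenvalue of $A$, with eigenspace $W$. For
$\xi\in W$,
\[
A\,\rho(\xi)=(uAu^*)(u\xi)=uA\xi=\alpha\,\rho(\xi).
\]
So $\rho(\xi)$ lies in the kernel of $(A-\alpha)\otimes\id_\G$, which is
$W\otimes\G$. Thus $W$ is a nonzero subcomodule, and $W=V$.
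\end{proof}

{\it Remark.} The element $P=ff^*$ visibly does not depend on the
trivialization. The proof of (b) uses only~\eqref{eq:u} and the
simplicity of $V$, so it is valid for any vector $v$ and over any
$*$-bialgebra.

\begin{cor}[opposite convention]\label{cor:op}
Suppose that the inner product satisfies
\begin{equation}\label{eq:op}
\sum\langle\xi_{(0)}|\eta_{(0)}\rangle\,\eta_{(1)}\xi_{(1)}^*
=\langle\xi|\eta\rangle1
\end{equation}
instead of~\eqref{eq:unitary}. Then Theorem~\ref{thm:main} holds with
the two factors in each entry of~\eqref{eq:P} interchanged, so that
$P_{ij}=f_j^*f_i$.
\end{cor}

\begin{proof}
The proof of (a) is unchanged. For (b), pass to the $*$-bialgebra
$\G^{\rm op}$ with the same $\Delta$, $*$ and $\int$.
There~\eqref{eq:op} becomes~\eqref{eq:unitary} and $P$ becomes $ff^*$.
\end{proof}

The matrix $(f_j^*f_i)$ is the one integrated in Theorem~4 and in the
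proof of Theorem~5 of~\cite{Sk}. The matrix $(f_if_j^*)$ is the one in
the statement of Theorem~5 and in the example there. Both readings are
now covered.

\begin{cor}
If $\int g^*g>0$ for all $g\neq0$, then $\alpha>0$ and
\[
\id_V=\alpha^{-1}\int|C\rangle\,d\mu(\chi)\,\langle C|.
\]
\end{cor}

\begin{proof}
We have $N\alpha=\sum_i\int f_if_i^*$, and $f\neq0$ because
$\epsilon(f)=v$.
\end{proof}

This applies to the Hopf $*$-algebra of every compact quantum group,
whose normalized Haar integral is positive definite
(\cite{DK}, Theorem~3.7).

\section{Comments on the quantum group case}\label{sec:q}

Let $q>0$ and $t=q^{-2}$. The algebra $\G={\cal O}(SU_q(2))$ has
generators $a,b,c,d$ with
\begin{gather*}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
ad-qbc=da-q^{-1}bc=1,\qquad a^*=d,\quad b^*=-qc.
\end{gather*}
It coacts on the plane $xy=qyx$ by $\rho(x)=x\otimes a+y\otimes c$ and
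$\rho(y)=x\otimes b+y\otimes d$. The homogeneous component $V_n$ of
degree $n$ is simple and unitary, with orthonormal basis
$e_i=\qbin ni^{1/2}x^iy^{n-i}$, $0\le i\le n$
(\cite{KS}, Chapter~4; \cite{Sk}, Section~7). As in~\cite{Sk}, take
$v=y^n$ and $\int1=1$.

Recall the $q$-binomial theorem: $YX=tXY$ implies
$(X+Y)^n=\sum_i\qbin niX^iY^{n-i}$. With $X=x\otimes b$ and
$Y=y\otimes d$ it gives $f_i=\qbin ni^{1/2}b^id^{n-i}$.

\begin{prop}
For $V_n$ we have $\alpha=(1+t+\dots+t^n)^{-1}$.
\end{prop}

\begin{proof}
Consider the linear operators $X(g)=t\,bgb^*$ and $Y(g)=dgd^*$ on $\G$.
From $db=q^{-1}bd$ we get $YX=tXY$. Also
$(X+Y)(1)=-q^{-1}bc+da=1$. Therefore
\[
1=(X+Y)^n(1)=\sum_i\qbin niX^iY^{n-i}(1)=\sum_it^if_if_i^*.
\]
Now integrate, using $\int f_if_i^*=\alpha$ from Theorem~\ref{thm:main}.
\end{proof}

This is the value $q^n/[n+1]_q$, where
$[n+1]_q=q^n+q^{n-2}+\dots+q^{-n}$, obtained in~\cite{Sk} from a
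$q$-beta integral. The weighted sum above is the quantum trace of
Woronowicz's orthogonality relations. No explicit formula for the Haar
integral was needed.

\section{Comments on the hypotheses}\label{sec:hyp}

{\bf Simplicity is needed.} Let $\G$ be the group algebra of $\{1,g\}$,
with $g^*=g$, and let $\int$ be the coefficient of $1$. Take $\B=\C$,
$\chi=1$ and the single chart $\G$. The induced comodule is $\G$ itself,
and it is unitary with orthonormal basis $1,g$. For $v=1$ all the data
except simplicity are present, but $\int P={\rm diag}(1,0)$.

\medskip
{\bf The order in the integrand must match the inner product.} In $V_1$
of Section~\ref{sec:q}, declare $t^{-1/2}x$ and $y$ to be orthonormal.
This inner product satisfies~\eqref{eq:op}, because
\[
t\,aa^*+cc^*=t,\qquad t\,bb^*+dd^*=1,\qquad t\,ba^*+dc^*=0.
\]
For $v=y$ the column $f$ now has entries $t^{1/2}b$ and $d$. By
Section~\ref{sec:q}, $\int ff^*=(1+t)^{-1}{\rm diag}(t,1)$, which is not
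scalar unless $q=1$. So one cannot combine~\eqref{eq:op} with the order
$f_if_j^*$. The two consistent forms of the result are
Theorem~\ref{thm:main} and Corollary~\ref{cor:op}.

\end{document}
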